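\documentclass{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\sheaf\mathcal
\newcommand{\ext}[1]{{\textstyle\bigwedge}^{\!#1}}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Mbar{\overline M}
\newcommand\ev{\mathrm{ev}}
\newcommand\st{\mathrm{st}}
\newcommand\vir{\mathrm{vir}}
\newcommand\lin{\mathrm{lin}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Lie{Lie}

\begin{document}
\parindent=0cm
\parskip=0.3cm

\title{A Mirror Theorem for Quantum Sheaf Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct correlation functions for the half-twisted $(0,2)$ nonlinear sigma model on the moduli space of stable maps, and compare them with those of the gauged linear sigma model. The input is any smooth projective variety $X$ and a bundle $\sheaf E$ obtained by deforming an Euler sequence for $T_X$. The resulting ring is a flat deformation of the cohomology of the exterior algebra of $\sheaf E^\vee$, cut out of equivariant quantum cohomology by a regular sequence. For toric varieties with nef anticanonical class, and for Calabi--Yau toric complete intersections, we prove that the two models agree after an explicit change of variables mixing the K\"ahler and bundle moduli. For these bundles, this confirms two predictions of Donagi, Guffin, Katz and Sharpe.
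\end{abstract}

\maketitle

\section{Introduction}

A manifold with a toric description is the target of two quantum field theories, the nonlinear sigma model (NLSM) and Witten's gauged linear sigma model (GLSM) \cite{W}. With $(2,2)$ supersymmetry, the first gives quantum cohomology, the second gives Batyrev's ring \cite{Ba,MP}, and Givental's mirror theorem \cite{Gi} says how to pass between them. With $(0,2)$ supersymmetry, the GLSM was made into mathematics by Donagi, Guffin, Katz and Sharpe \cite{DGKS}. Here we supply an NLSM and a mirror theorem for the bundles that they study. We first recall what physics asks for.

The half-twisted $(0,2)$ model depends on a smooth projective variety $X$ and a vector bundle $\sheaf E$ that is \emph{omalous}, meaning that its first two Chern classes are those of $T_X$. Its classical algebra of operators is the following.

\begin{definition}[\cite{DGKS}]
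The \emph{polymology} of $\sheaf E$ is $H^*_{\sheaf E}(X)=\bigoplus_{p,q}H^q(X,\ext p\sheaf E^\vee)$, with the cup product.
\end{definition}

Rational curves are expected to deform the polymology to a \emph{quantum sheaf cohomology} ring \cite{ABS,KS,ADE}. Katz and Sharpe \cite{KS} explained how. The space of maps $f:\PP^1\to X$ carries a sheaf with fibers $H^0(f^*\sheaf E)$, whose determinant is formally the anticanonical bundle. A product of operators then gives a top cohomology class of the canonical bundle, to be integrated. To make sense of this, one must compactify the space and extend the sheaf. In the GLSM, the toric moduli spaces $X_\beta$ do both. On the space of stable maps the obvious extension $R\pi_*f^*\sheaf E$ has the wrong determinant: even for $\sheaf E=T_X$, it is only the tangent complex relative to the stack of prestable curves.

Two predictions about the NLSM are made in the introduction of \cite{DGKS}. The first is that $\Mbar_{0,3}(X,\beta)$ is nevertheless the right compactification. The second is that the NLSM and the GLSM are related by a change of variables. McOrist and Melnikov \cite{MM} expect such a change of variables for Calabi--Yau hypersurfaces as well, and leave open which parameters it involves.

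We now describe our bundles. Line bundles $L_1,\dots,L_r$ on $X$ determine a principal $(\CC^*)^r$-bundle $P$, with Atiyah sequence
\begin{equation}\label{eq:euler}
0\longrightarrow W^\vee\otimes\sheaf O_X\xrightarrow{\ E_0\ }\sheaf A\longrightarrow T_X\longrightarrow0,\qquad \dim W=r.
\end{equation}
The toric Euler sequence is a special case. An \emph{Euler deformation} of $T_X$ is the cokernel $\sheaf E$ of another injective bundle map $E:W^\vee\otimes\sheaf O_X\to\sheaf A$. On toric varieties these are exactly the bundles of \cite{DGKS}, nonlinear terms included.

Our starting point is that $E$ is a family of vector fields $E(\sigma)$ on $P$, depending linearly on $\sigma\in W^\vee$. Vector fields act on stable maps, and the Deligne pairing extends $P$ to a principal bundle over $\Mbar_{0,3}(X,\beta)$. So the moduli space has an Euler deformation of its own. This extends the sheaf of Katz and Sharpe, and it has the correct determinant.

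Let $G$ be the connected automorphism group of $P$. Let $B(X)$ be the equivariant cohomology $H^*_G(X)$, with the equivariant parameter set equal to $E(\sigma)$, and put $D_i=c_1^G(L_i)$. Our first result needs no positivity assumption on $X$.

\noindent{\bf Theorems \ref{thm:poly} and \ref{thm:quantum}.}
For every Euler deformation, $H^*_{\sheaf E}(X)=B(X)/(D_1,\dots,D_r)$. The stable map correlation functions define a Frobenius algebra that is a flat deformation of $H^*_{\sheaf E}(X)$. It is the same quotient, formed with the equivariant quantum product. For $E=E_0$ it is the quantum cohomology of $X$.

The construction can be twisted by a globally generated bundle $N$. This extends Kontsevich's formula for the Gromov--Witten invariants of a complete intersection to deformations of its tangent bundle. Our main result is the comparison with the GLSM.

\noindent{\bf Theorem \ref{thm:mirror}.}
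Let $X$ be toric and let $N$ be a sum of nef line bundles. Suppose that $N=0$ and $-K_X$ is nef, or that $c_1(N)=-K_X$. There is an explicit change of variables $(E,q)\mapsto(\hat E,\hat q)$ such that, for every $p\in\Sym^*W$,
\[
\langle p\rangle^{\mathrm{GLSM}}(E,q)=\frac{F(q)^2}{\det(\partial\log\hat q/\partial\log q)}\;\langle p\rangle^{\mathrm{NLSM}}(\hat E,\hat q).
\]

Here $F$ is the fundamental period and $\hat q$ is the usual mirror map. The new ingredient is the mirror map $\hat E$ for the bundle, given in \eqref{eq:map}. Theorem~\ref{thm:compare} gives a comparison for all smooth projective toric varieties. As in the $(2,2)$ theory, it involves the big quantum product when $-K_X$ is not nef.

Three limitations should be stated. We do not construct the NLSM for an arbitrary omalous bundle. As in \cite{DGKS}, the presentation $E$ is part of the data. Finally, for a complete intersection the definition uses curves in the ambient variety, and we do not claim independence of the embedding.

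The computation of cohomology by the Koszul complex of a vector field is due to Carrell and Lieberman \cite{CL}, and was applied to stable maps in \cite{BO}. The resemblance between $E$ and equivariant parameters can be seen in the GLSM formulas of \cite{MM,Lu,CGJS}. The polymology was computed for toric varieties in \cite{DGKS} and for Grassmannians in \cite{GLS}. Our comparison uses the equivariant mirror theorem \cite{Gi,CK,Ir}, and the classes $\tilde D_i$ that occur in it are equivariant versions of the Batyrev elements of \cite{GI}.

The paper is organized as follows. Section~\ref{sec:setting} fixes notation and introduces a residue. In Section~\ref{sec:poly} we compute the polymology and show that this residue is the trace of Serre duality. Section~\ref{sec:quantum} constructs the induced sheaf, the correlation functions and the ring. Section~\ref{sec:mirror} proves the mirror theorem and works out two examples.

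\section{The equivariant setting}\label{sec:setting}

Cohomology has complex coefficients. Let $X$ be a smooth projective variety, and let $L_1,\dots,L_r$ be line bundles generating a subgroup of $\mathrm{Pic}(X)$ that contains an ample class. Put $H=(\CC^*)^r$. Let $P\to X$ be the principal $H$-bundle on which the sections of $L_i$ are the functions transforming by the $i$th character. These characters form a basis $\sigma_1,\dots,\sigma_r$ of $W=\Lie(H)^\vee$. We put $S=\Sym^*W$ and $\sheaf A=T_P/H$.

Let $G_P$ be the identity component of the group of $H$-equivariant automorphisms of $P$. It is a linear algebraic group, since it acts on an ample line bundle, and its Lie algebra is $H^0(X,\sheaf A)$.

\subsection{Euler deformations of the tangent bundle}

We fix the following data:
\begin{enumerate}[(i)]
\item a connected linear algebraic group $G$, containing $H$ in its center, with an action on $P$ extending that of $H$;
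\item a globally generated $G$-equivariant vector bundle $N$ on $X$, on which $H$ acts trivially;
\item a linear map $E:W^\vee\to\Lie(G)$.
\end{enumerate}
The basic case is $G=G_P$ and $N=0$. We write $E_0$ for the inclusion of $\Lie(H)$.

We want to treat $X$ and the moduli spaces together. A \emph{framed space} is a Deligne--Mumford stack $U$ with a principal $H$-bundle $P_U$ and an action of $G$ on $P_U$ extending that of $H$. Proper framed spaces are assumed to have projective coarse space. A framed space carries the line bundles $L_i=(P_U\times\CC)/H$, on which $G$ acts through $P_U$. We put $D_i=c_1^G(L_i)$.

\begin{definition}
$E$ is \emph{nondegenerate} on $U$ if, for every $\sigma\ne0$ in $W^\vee$, the group $\exp(\CC E(\sigma))$ fixes no point of $P_U$.
\end{definition}

We always assume that $E$ is nondegenerate on $X$. If $U$ is smooth and $E$ is nondegenerate on $U$, we obtain an exact sequence of vector bundles
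\begin{equation}\label{eq:E}
0\longrightarrow W^\vee\otimes\sheaf O_U\xrightarrow{\ E\ }\sheaf A_U\longrightarrow\sheaf E_U\longrightarrow0,\qquad\sheaf A_U=T_{P_U}/H.
\end{equation}
Comparison with $E_0$ gives an isomorphism $\det\sheaf E_U^\vee\simeq\det\sheaf A_U^\vee\simeq\omega_U$.

The ring $H_G^*=H^*_G(\mathrm{pt})$ consists of the invariant polynomials on the Lie algebra of the reductive quotient of $G$. Composition with $E$ is a homomorphism $H_G^*\to S$, and we set
\[
B(U)=H^*_G(U)\otimes_{H_G^*}S.
\]
For proper $U$ this is a finite graded $S$-module. If $E=E_0$, then $B(X)=H^*(X)\otimes S$ and $D_i=c_1(L_i)-\sigma_i$.

\begin{lemma}\label{lem:nil}
If $U$ is proper and $E$ is nondegenerate on $U$, then each $\sigma_a$ is nilpotent in $B(U)/(D_1,\dots,D_r)$.
\end{lemma}

\begin{proof}
We may pass to the coarse space, replacing the $L_i$ by powers. Take a closed point of the spectrum of $B^{\mathrm{even}}(U)$ at which all $D_i$ vanish. It lies over some $\sigma\in W^\vee$, and we must show that $\sigma=0$.

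Let $T\subset G$ be a maximal torus. Since $H_T^*(U)$ is a finite extension of $H^*_G(U)$, our point lifts to a point of the spectrum of $H_T^{\mathrm{even}}(U)$, lying over some $\xi\in\Lie(T)$. The elements of $H^*_G$ take the same values at $\xi$ and at $E(\sigma)$. After conjugating $T$, we may therefore assume that $\xi$ is the semisimple part of $E(\sigma)$.

Let $T_\xi$ be the smallest subtorus whose Lie algebra contains $\xi$. By the localization theorem, the points over $\xi$ correspond to the connected components $Z$ of $U^{T_\xi}$, and the value of $D_i$ at such a point is the weight of $\xi$ on $L_i|_Z$. So there is a component $Z$ on which all these weights vanish.

The nilpotent part of $E(\sigma)$ generates a unipotent group commuting with $T_\xi$. By Borel's theorem this group fixes a point of $Z$, and it acts trivially on the fibers of the $L_i$ there. Hence $\exp(\CC E(\sigma))$ fixes a point of $P_U$, and $\sigma=0$.
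\end{proof}

\subsection{A residue}

Let $B$ be a finite commutative $S$-algebra and $\ell:B\to S$ an $S$-linear map. Suppose that the $\sigma_a$ are nilpotent modulo $D_1,\dots,D_r\in B$, and write
\begin{equation}\label{eq:m}
\sigma_a^k=-\sum_i m_{ai}D_i,\qquad m_{ai}\in B.
\end{equation}
We define
\[
\Res_D\ell(\gamma)=\text{the coefficient of }(\sigma_1\cdots\sigma_r)^{k-1}\text{ in }\ell(\gamma\det m).
\]
For a graded-commutative algebra, we apply this to its even part and the functional $\ell(\gamma\,\cdot)$.

\begin{lemma}\label{lem:res}
\
\begin{enumerate}[i)]
\item The residue is independent of $k$ and $m$, and vanishes for $\gamma\in(D_1,\dots,D_r)$.
\item If $C$ is an invertible scalar matrix, then $\Res_{CD}=(\det C)^{-1}\Res_D$.
\item Suppose that finitely many triples $(B_j,\ell_j,D)$ satisfy $\sum_j\ell_j(R(D))=0$ for every polynomial $R$. Then $\sum_j\Res_D\ell_j(1)=0$.
\end{enumerate}
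\end{lemma}

\begin{proof}
Multiplying row $a$ of $m$ by $\sigma_a$, for all $a$, raises $k$ and preserves the residue. So it is enough to compare matrices $m,m'$ that differ in one row, say the first. Put $\Delta=\det m-\det m'$. By Cramer's rule each $\Delta D_i$ lies in $(\sigma_2^k,\dots,\sigma_r^k)B$, and hence so does $\Delta\sigma_1^k$. The $\sigma_a^k$ form a regular sequence in $S$, so $\ell(\gamma\Delta)\in(\sigma_2^k,\dots,\sigma_r^k)$, and its relevant coefficient is zero. Cramer's rule also gives $D_i\det m\in(\sigma_1^k,\dots,\sigma_r^k)B$. This proves i). For ii), use the matrix $mC^{-1}$.

For iii), let $B'$ be the $S$-subalgebra of $\prod B_j$ generated by the $D_i$. By the lying-over theorem, the $\sigma_a$ are nilpotent modulo the $D_i$ in $B'$. Thus a single matrix with entries in $S[D]$ satisfies \eqref{eq:m} in every $B_j$. Apply the hypothesis to its determinant.
\end{proof}

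These constructions work equally well with scalars in a finite-dimensional local algebra, and hence order by order in a Novikov ring. We may then allow $E$ itself to have such coefficients, as long as its constant term is nondegenerate.

\section{$H^*_{\sheaf E}(X)$ for Euler deformations of the tangent bundle}\label{sec:poly}

In this section $U$ is a smooth proper framed space of dimension $n$ on which $E$ is nondegenerate. We drop the subscripts in \eqref{eq:E}. For stacks, forms and Hodge theory are understood in the orbifold sense.

\subsection{Generators}

Let $\iota_E$ be contraction with $E(\sigma)$, and let $K(U)$ be the hypercohomology of $(\Omega_U^\bullet\otimes S,\iota_E)$. It is a bigraded algebra, with $W$ in bidegree $(1,1)$, and it makes sense for any smooth $G$-space. Integration of $(n,n)$-forms gives a map $K(U)\to S$.

Let $L$ be an equivariant line bundle with local generators $x_\alpha$, regarded as functions on $L^\vee$. The total differential of the \v Cech cochain $d\log x_\alpha$ is a cocycle on $U$. Its class $\delta(L)\in K(U)$ does not depend on the generators. If $U$ is a point and $L$ is a character $\chi$, then $\delta(L)=-\chi\circ E$.

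\begin{proposition}\label{prop:K}
There is a natural isomorphism of $S$-algebras $B(U)\simeq K(U)$. It sends $c_1^G(L)$ to $-\delta(L)$, and it commutes with integration up to a constant depending only on $n$.
\end{proposition}

\begin{proof}
Choose a representation $V$ of $G$ with an open subset $V^\circ$ on which $G$ acts freely with quasi-projective quotient, and whose complement has large codimension. Put $Z=(U\times V^\circ)/G$. In low degrees $H^*(Z)=H_G^*(U)$. The Leray spectral sequence of $Z\to V^\circ/G$ degenerates in these degrees for weight reasons. So $H^*_G(U)$ is pure, and it is a free $H^*_G$-module with reduction $H^*(U)$.

By \cite{De1}, $\mathrm{gr}_F^pH^{p+q}(Z)$ is the $q$th cohomology of the sheaf of logarithmic $p$-forms on a good compactification of $Z$. The Hodge decomposition followed by restriction therefore gives a ring homomorphism $H_G^*(U)\to\bigoplus H^q(Z,\Omega^p_Z)$ in low degrees. It commutes with pullback. It also commutes with integration along $Z\to V^\circ/G$, as one sees by dualizing the pullback of logarithmic forms that vanish on the boundary.

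Forms pulled back from $Z$ are killed by $\iota_E$, so we can map further to $K(U\times V^\circ)$. In low degrees this equals $K(U\times V)$, by the assumption on the codimension. Restriction to $U\times\{0\}$ now gives
\[
\Phi:H_G^*(U)\longrightarrow K(U).
\]
Comparing two representations with their direct sum shows that $\Phi$ is independent of $V$. It is multiplicative, natural in $U$ and $G$, and compatible with integration.

On $U\times V^\circ$ an equivariant line bundle has invariant local generators. Thus $\Phi(c_1^G(L))$ is a universal nonzero multiple of $\delta(L)$. After rescaling $\Phi$ in bidegree $(p,q)$ by the $p$th power of a constant, this multiple is $-1$.

We claim that $\Phi(\varphi)=\varphi\circ E$ for $\varphi\in H_G^*$. It is enough to take $U$ a point and $E$ the identity map of $\Lie(G)$. By naturality $\Phi(\varphi)$ is an invariant polynomial pulled back from the reductive quotient. By the case of characters it agrees with $\varphi$ on a maximal torus, and the claim follows.

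So $\Phi$ induces a map of $S$-algebras $B(U)\to K(U)$. Filtering by powers of $W$ gives a spectral sequence from $H^*(U,\Omega_U^*)\otimes S$ to $K(U)$. It degenerates, because $\Phi$ lifts every class of $H^*(U,\Omega^*_U)$. Both sides are therefore free graded $S$-modules, and the map is an isomorphism modulo $W$.
\end{proof}

We absorb the constant into the normalization of integration on $K(U)$.

\subsection{Relations}

\begin{theorem}\label{thm:poly}
The classes $D_1,\dots,D_r$ form a regular sequence on $B(U)$, and
\[
H^*_{\sheaf E}(U)\simeq B(U)/(D_1,\dots,D_r)
\]
as bigraded algebras. In particular $h^q(U,\ext p\sheaf E^\vee)=h^{p,q}(U)$.
\end{theorem}

\begin{proof}
Being finite and free over $S$, the algebra $B(U)$ is a graded Cohen--Macaulay module of dimension $r$ over $S[D_1,\dots,D_r]$. By Lemma~\ref{lem:nil} the $D_i$ are a system of parameters, and so a regular sequence.

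By \eqref{eq:E}, the Koszul complex $(\ext\bullet\sheaf A^\vee\otimes S,\iota_E)$ is a multiplicative resolution of $\ext\bullet\sheaf E^\vee$. Let $\sheaf K$ be its Dolbeault complex, with differential $Q=\bar\partial+\iota_E$. It contains the complex $\sheaf K_0=A^{\bullet,\bullet}(U)\otimes S$, which computes $K(U)$. The connection forms $\eta_i$ of Chern connections on the $L_i$ are smooth sections of $\sheaf A^\vee$, and
\[
\sheaf K=\sheaf K_0\otimes\ext\bullet(\eta_1,\dots,\eta_r).
\]
Locally $\eta_i$ differs from $d\log x_\alpha$ by a form on $U$. So $Q\eta_i$ lies in $\sheaf K_0$ and represents $\delta(L_i)=-D_i$. Adjoining $\eta_i$ forms the mapping cone of multiplication by $Q\eta_i$. By regularity, its effect on cohomology is to take the quotient by $D_i$. This gives the isomorphism, and the last assertion follows from Hilbert series.
\end{proof}

\begin{remark}
The answer depends only on the image of $E$ in the reductive quotient of $\Lie(G)$. For a toric variety this image is the linear part of $E$. This explains the independence of nonlinear deformations found in \cite{DGKS}.
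\end{remark}

\subsection{The trace}

The isomorphism $\det\sheaf E^\vee\simeq\omega_U$ and Serre duality give a trace $\tr_U:H^*_{\sheaf E}(U)\to\CC$, supported in bidegree $(n,n)$. We normalize it so that it is ordinary integration when $E=E_0$. The pairing $\tr_U(\gamma\gamma')$ is perfect.

\begin{proposition}\label{prop:trace}
For $\gamma\in B(U)$ we have $\tr_U(\gamma)=\Res_D\int_U\gamma$.
\end{proposition}

\begin{proof}
Both sides vanish outside bidegree $(n,n)$. Embed $\sheaf K$ in the complex of smooth $(0,\bullet)$-forms on $U\times W^\vee$ with values in $\ext\bullet\sheaf A^\vee$, where $\bar\partial$ now acts on $\sigma$ as well. For a compactly supported element $\zeta$, let $\Tr\zeta$ be the integral against $d\sigma_1\cdots d\sigma_r$ of its component in $\det\sheaf A^\vee\simeq\omega_U$. Then $\Tr Q\zeta=0$.

Suppose that $\psi_1,\dots,\psi_r\in\sheaf K$ are odd and that each $Q\psi_a-\sigma_a^k$ is nilpotent. Let $\chi_a$ be a compactly supported function of $\sigma_a$, equal to $1$ near $0$, and put
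\[
\Theta=\prod_a\Big(1-Q\frac{(1-\chi_a)\psi_a}{Q\psi_a}\Big)=\prod_a\Big(\chi_a+\bar\partial\chi_a\,\frac{\psi_a}{Q\psi_a}\Big).
\]
This is a compactly supported cocycle, and $1-\Theta$ is exact. For a second such element, $\Theta-\Theta'=\Theta(1-\Theta')-\Theta'(1-\Theta)$ has a compactly supported primitive. Hence, for a cocycle $\gamma\in\sheaf K$, the number $\Tr(\Theta\gamma)$ depends only on the class of $\gamma$. Only the term containing every $\bar\partial\chi_a$ contributes. We evaluate it in two ways.

First represent the class by $\gamma\in A^{0,n}(\det\sheaf E^\vee)$, and let the $\psi_a$ be smooth sections of $\sheaf A^\vee$ with $\iota_E\psi_a=\sigma_a$. Then $\gamma\,\bar\partial\psi_a=0$, and $\gamma\psi_1\cdots\psi_r$ is the image of $\gamma$ in $A^{0,n}(\omega_U)$. Cauchy's formula gives $\Tr(\Theta\gamma)=\kappa\tr_U(\gamma)$, for a constant $\kappa\neq0$ depending only on $n$ and $r$.

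Next represent the class by $\gamma\in\sheaf K_0$. Choose cocycles in $\sheaf K_0$ for the $m_{ai}$ of \eqref{eq:m}. Then $\sigma_a^k=Q\psi_a$ for some $\psi_a\in\sum_im_{ai}\eta_i+\sheaf K_0$. The coefficient of $\eta_1\cdots\eta_r$ in $\gamma\psi_1\cdots\psi_r$ is $\gamma\det m$. Cauchy's formula now gives $\Tr(\Theta\gamma)=\kappa\Res_D\int_U\gamma$, with the same $\kappa$.
\end{proof}

\subsection{Complete intersections}\label{sec:ci}

We explain the role of $N$. Let $N=N_1\oplus\dots\oplus N_b$, where $N_k=(P\times\CC)/H$ is associated to a character of $H$. Take $G=G_P\times(\CC^*)^b$, with the last factors scaling the $N_k$, and embed $H$ so that it acts trivially on $N$. Then $E$ has $b$ further components $\mu_k\in W$, and
\begin{equation}\label{eq:mu}
c_1^G(N_k)\equiv\mu_k\pmod{D_1,\dots,D_r}.
\end{equation}

Let $s_k\in H^0(N_k)$ define a smooth complete intersection $Y$. In the GLSM one deforms $T_Y$ by choosing maps $J_k:\sheaf A\to N_k$, jointly surjective along $Y$, such that
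\begin{equation}\label{eq:EJ}
J_k(E(\sigma))=\mu_k(\sigma)s_k.
\end{equation}
The deformed bundle is $\sheaf E_Y=\ker(\sheaf E|_Y\to N|_Y)$. The choice $E=E_0$, $J_k=ds_k$ gives $T_Y$. In general the vector fields $E(\sigma)$ are not tangent to $Y$.

Equation \eqref{eq:EJ} says that $\mu_k=Q(J_k/s_k)$ where $s_k\ne0$. So in polymology the Euler class $e(N)=\prod\mu_k$ is the image of the local cohomology class
\[
\frac{J_1\wedge\dots\wedge J_b}{s_1\cdots s_b}\in H^b_Y(X,\ext b\sheaf E^\vee).
\]
Multiplication by this class induces the isomorphism $\det\sheaf E_Y^\vee\simeq\omega_Y$ followed by the Gysin map. Thus $\tr_Y(\gamma|_Y)=\tr_X(\gamma\,e(N))$. For toric $X$ this is the classical restriction formula of \cite{MM,Lyu}.

\section{Quantum sheaf cohomology}\label{sec:quantum}

Let $\Lambda$ be the completed Novikov ring, consisting of the formal sums of monomials $q^\beta$ over integral classes in the Mori cone. Tensor products with $\Lambda$ are completed.

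\subsection{Moduli space}

Put $M_\beta=\Mbar_{0,3}(X,\beta)$, with universal curve $\pi:\sheaf C\to M_\beta$ and universal map $f:\sheaf C\to X$. The three marked points determine a stabilization map $\st:\sheaf C\to\PP^1$, of degree one on each fiber. Define line bundles on $M_\beta$ by the Deligne pairing \cite{De2}:
\[
\sheaf L_i=\langle f^*L_i,\st^*\sheaf O(1)\rangle.
\]
They are $G$-equivariant, and $H$ acts on $\sheaf L_i$ by the same character as on $L_i$. So they make $M_\beta$ a framed space, with principal bundle $P_\beta$.

We use two properties of the pairing. First, if $h\in H^2(\PP^1)$ is the class of a point, then
\begin{equation}\label{eq:D}
\sheaf D_i:=c_1^G(\sheaf L_i)=\pi_*(f^*D_i\cdot\st^*h).
\end{equation}
Second, fix $y\in\PP^1$ and consider the $G$-invariant open subset of $M_\beta$ where $\st$ is an isomorphism over $y$. On this subset there is an evaluation map $\ev_y$, and $P_\beta\simeq\ev_y^*P$ equivariantly.

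\subsection{Induced sheaf}

Let $\sheaf A_\beta$ be the virtual tangent complex of $P_\beta$, descended to $M_\beta$. We define $\sheaf E_\beta$ as the cone of $E:W^\vee\otimes\sheaf O\to\sheaf A_\beta$. If $M_\beta$ is unobstructed, this is the bundle of \eqref{eq:E}. In every case $\det\sheaf E_\beta^\vee$ is the virtual canonical bundle, and for $E=E_0$ we get the virtual tangent complex.

\begin{proposition}\label{prop:induced}
$E$ is nondegenerate on $M_\beta$. On the open subset of maps with smooth domain, $\sheaf E_\beta\simeq R\pi_*f^*\sheaf E$.
\end{proposition}

\begin{proof}
The domains of the maps $\ev_y$ cover $M_\beta$. A fixed point of $\exp(\CC E(\sigma))$ in $P_\beta$ would therefore map to a fixed point in $P$.

Over maps with smooth domain, $P_\beta=\ev_y^*P$ for any $y$. So $\sheaf A_\beta$ is the fiber product of $R\pi_*f^*T_X$ and $\ev_y^*\sheaf A$ over $\ev_y^*T_X$. Since $R\pi_*\sheaf O=\sheaf O$, the sequence \eqref{eq:euler} identifies this with $R\pi_*f^*\sheaf A$. Under this identification, $\Lie(G)$ acts by pulling back sections of $\sheaf A$. Hence the cone of $E$ is $R\pi_*f^*\sheaf E$.
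\end{proof}

Thus $\sheaf E_\beta$ extends the sheaves of Katz and Sharpe. The map $\sheaf E_\beta\to\ev_y^*\sheaf E$ over the open subset is the evaluation of sections that they use to define insertions.

\subsection{Correlation functions}

Let $N_\beta$ be the vector bundle $\pi_*f^*N$. Euler classes and virtual classes are $G$-equivariant. The following definition makes sense by Proposition~\ref{prop:induced} and Lemma~\ref{lem:nil}.

\begin{definition}\label{def:cor}
For $\gamma_1,\gamma_2,\gamma_3\in B(X)$, the \emph{correlation function} is
\[
\langle\gamma_1,\gamma_2,\gamma_3\rangle=\sum_\beta q^\beta\Res_{\sheaf D}\int_{[M_\beta]^\vir}\ev_1^*\gamma_1\,\ev_2^*\gamma_2\,\ev_3^*\gamma_3\;e(N_\beta).
\]
For $p\in S$ we write $\langle p\rangle=\langle p,1,1\rangle$.
\end{definition}

These are integrals of sheaf cohomology classes. If $M_\beta$ is unobstructed, the integrand defines a class in the polymology of $\sheaf E_\beta$, and by Proposition~\ref{prop:trace} we are taking its trace. If $M_\beta$ is smooth but obstructed, one first multiplies by the Euler class of the obstruction bundle, which plays the role of the four-fermi term of \cite{KS,DGKS}.

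In general, the virtual class is defined by an invariant cone in an equivariant bundle $\sheaf F$ \cite{BF}. Let $U_j$ be equivariant resolutions of the closures of its components in $\PP(\sheaf F\oplus\sheaf O)$, and let $a_j$ be their multiplicities. The virtual class is the image of $\sum a_j\,e(\sheaf Q)\cap[U_j]$, where $\sheaf Q$ is the tautological quotient. Each $U_j$ is a framed space on which $E$ is nondegenerate. So the coefficient of $q^\beta$ is $\sum a_j\tr_{U_j}$, applied to the integrand times $e(\sheaf Q)$.

In the situation of Section~\ref{sec:ci}, the maps $s$ and $J$ induce data satisfying \eqref{eq:EJ} on the space of unobstructed maps $\PP^1\to X$. The same argument shows that there $e(N_\beta)$ comes from the local cohomology class of the space of maps to $Y$. This is the reason for inserting it.

\subsection{Quantum cohomology ring}

We recall the equivariant quantum product twisted by $N$; see \cite{Gi,Pa}. With $N'_\beta=\ker(N_\beta\to\ev_3^*N)$, it is
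\[
\gamma_1*\gamma_2=\sum_\beta q^\beta\,\ev_{3*}\big(\ev_1^*\gamma_1\,\ev_2^*\gamma_2\,e(N_\beta')\cap[M_\beta]^\vir\big).
\]
It is associative, graded-commutative and unital, and the pairing $(\gamma,\gamma')=\int_X\gamma\gamma'e(N)$ is invariant. By base change it defines a product on $B(X)\otimes\Lambda$. We write $\Res^*$ for residues computed with this product, and put
\[
\sheaf R=\big(B(X)\otimes\Lambda,\,*\big)/(D_1,\dots,D_r).
\]
Following \cite{DGKS}, call an operator \emph{trivial} if every correlation function containing it vanishes. The \emph{quantum sheaf cohomology} is the quotient of $B(X)\otimes\Lambda$ by the trivial operators.

\begin{theorem}\label{thm:quantum}
\
\begin{enumerate}[i)]
\item $\sheaf R$ is a free $\Lambda$-module, and its reduction at $q=0$ is the algebra $H^*_{\sheaf E}(X)$.
\item $\langle\gamma_1,\gamma_2,\gamma_3\rangle=\Res^*_D(\gamma_1*\gamma_2*\gamma_3,1)$. Hence the quantum sheaf cohomology is a quotient ring of $\sheaf R$.
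\item If $N=0$, the quantum sheaf cohomology equals $\sheaf R$ and is a Frobenius algebra over $\Lambda$. If also $E=E_0$, it is the quantum cohomology of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:poly}, the Koszul complex of the operators $D_i*$ is a deformation of a resolution of $H^*_{\sheaf E}(X)$. Choose a linear contraction of that resolution onto its homology. The perturbation lemma gives a contraction of the deformed complex onto $H^*_{\sheaf E}(X)\otimes\Lambda$. This proves i).

For ii), we claim that for all $i_1,\dots,i_k$,
\begin{multline}\label{eq:moments}
\sum_\beta q^\beta\int_{[M_\beta]^\vir}\ev_1^*\gamma_1\,\ev_2^*\gamma_2\,\ev_3^*\gamma_3\;e(N_\beta)\,\sheaf D_{i_1}\cdots\sheaf D_{i_k}\\
=(\gamma_1*\gamma_2*\gamma_3*D_{i_1}*\dots*D_{i_k},1).
\end{multline}
By \eqref{eq:D}, the integral can be computed on the $k$th fiber power of $\sheaf C$, with the flat pullback of the virtual class. Represent the $k$ factors $\st^*h$ by the fibers of $\st$ over distinct points $y_1,\dots,y_k\ne0,1,\infty$. Near the intersection of these fibers, the extra points meet neither each other nor the markings. There the fiber power coincides with $\Mbar_{0,3+k}(X,\beta)$, and the virtual classes agree \cite{Be}.

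The conditions $\st=y_j$ cut out a single reduced point of $\Mbar_{0,3+k}$. So the left side of \eqref{eq:moments} is the twisted Gromov--Witten invariant with fixed domain and insertions $\gamma_1,\gamma_2,\gamma_3,D_{i_1},\dots,D_{i_k}$. Moving the point to a maximally degenerate curve and applying the splitting axiom gives the right side. Now ii) follows from Lemma~\ref{lem:res}~iii), applied order by order in $q$, and Lemma~\ref{lem:res}~i).

If $N=0$, the pairing $\Res^*_D(\gamma*\gamma',1)$ on $\sheaf R$ reduces at $q=0$ to the Serre pairing, by Proposition~\ref{prop:trace}. It is therefore perfect, and no nonzero element of $\sheaf R$ is trivial. If $E=E_0$, then $*$ is the $S$-linear extension of the ordinary quantum product, and the relations just set $\sigma_i=c_1(L_i)$.
\end{proof}

For $E=E_0$ and general $N$, the same substitution gives the Gromov--Witten invariants of $Y$ with ambient insertions \cite{KKP}.

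\begin{remark}
Let $X$ be the full flag manifold of a simply connected semisimple group $G_1$, and take $G=G_1\times H$ and $E(\sigma)=(\xi(\sigma),\sigma)$. By \cite{Kim}, the $G_1$-equivariant quantum cohomology is generated by divisor classes $p_i$, with relations $I_k(p,q)=\varphi_k$. Here the $\varphi_k$ generate $H^*_{G_1}$, and the $I_k$ are the integrals of the Toda lattice of the dual group. Since $D_i=p_i-\sigma_i$, the quantum sheaf cohomology in every Lie type is
\[
(S\otimes\Lambda)/\big(I_k(\sigma,q)-\varphi_k(\xi(\sigma))\mid 1\le k\le r\big).
\]
\end{remark}

\section{The mirror map}\label{sec:mirror}

Now let $X$ be toric with fan $\Sigma$, and let the $L_i$ be a basis of $\mathrm{Pic}(X)$. Then $P=\CC^{\Sigma(1)}-Z(\Sigma)$, and $G_P$ is the group of graded automorphisms of the homogeneous coordinate ring \cite{Cox}. Let $N$ be a sum of nef line bundles $N_k$, with $G$ as in Section~\ref{sec:ci}.

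The diagonal torus $T\subset G$ is maximal. Let $\lambda_\rho$ and $\mu_k$ be its standard characters. We write $D_\rho$ and $D_k$ for the combinations of the $D_i$ that correspond to the toric divisors and to the $N_k$, and we use subscripts in the same way for other $r$-tuples. The $T$-equivariant classes of the toric divisors and of the $N_k$ are
\[
u_\rho=D_\rho+\lambda_\rho,\qquad v_k=D_k+\mu_k.
\]
Their degrees on $\beta$ are denoted $d_\rho$ and $e_k$.

\subsection{The linear sigma model}

For a linear equivalence class $c$ of edges, let $A_c$ be the matrix of linear terms of $E$, and put $Q_c=\det A_c$ as in \cite{DGKS}. Taking linear terms gives a representation $V_c$ of $G$, on which $E$ acts by $A_c$. On any framed space, the Euler class of $V_c$ tensored with the line bundle of class $c$ restricts to $\prod_{\rho\in c}u_\rho$ on $T$. Modulo the $D_i$ it equals $Q_c$.

The GLSM moduli space $X_\beta$ is the quotient by $H$ of the open subset of $\bigoplus_\rho H^0(\PP^1,\sheaf O(d_\rho))$ formed by the tuples whose general value lies in $P$. The group $G$ acts on this subset by substitution, so $X_\beta$ is a framed space. Its Euler deformation is the induced sheaf of \cite{DGKS}, which is shown there to be locally free. Put $h^1(d)=h^1(\PP^1,\sheaf O(d))$ and
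\begin{equation}\label{eq:lin}
\langle p\rangle^\lin=\sum_\beta q^\beta\tr_{X_\beta}\Big(p\prod_cQ_c^{h^1(d_c)}\prod_k\mu_k^{e_k+1}\Big),\qquad p\in S.
\end{equation}

For $N=0$ these are the correlation functions of \cite{DGKS}. To check the normalization, suppose that $\beta'$ dominates $\beta$ in their sense. Then $X_\beta$ is a coordinate subvariety of $X_{\beta'}$, and its equivariant class reduces modulo the $D_i$ to their transition factor $R_{\beta'\beta}$. By Proposition~\ref{prop:trace}, the traces are therefore compatible with their direct system. For a Calabi--Yau hypersurface, \eqref{eq:lin} is the quantum restriction formula of \cite{MM}, up to signs that can be absorbed in $q$.

By Proposition~\ref{prop:trace} and \eqref{eq:mu},
\begin{equation}\label{eq:linres}
\langle p\rangle^\lin=\sum_\beta q^\beta\Res_D\ell_\beta(p),\qquad
\ell_\beta(\gamma)=\int_{X_\beta}\gamma\prod_\rho u_\rho^{h^1(d_\rho)}\prod_kv_k^{e_k+1}.
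\end{equation}
Givental's $I$-function, expanded at $z=\infty$, is
\[
I(z)=\sum_\beta q^\beta I_\beta(z),\qquad
I_\beta(z)=\frac{\prod_k\prod_{j=1}^{e_k}(v_k+jz)}{\prod_\rho\prod_{j=1}^{d_\rho}(u_\rho+jz)}.
\]
For $d<0$, the symbol $\prod_{j=1}^d$ means the reciprocal of $\prod_{j=d+1}^0$. Define derivations by $\partial_iq^\beta=(L_i\cdot\beta)q^\beta$. The next identity comes from \cite{Gi}; we include the proof because we need it with no positivity assumption.

\begin{lemma}\label{lem:double}
For every polynomial $R$, the coefficients of $\big(R(D+z\partial)I(z),I(-z)\big)$ are polynomial in $z$, and its value at $z=0$ is $\sum_\beta q^\beta\ell_\beta(R(D))$.
\end{lemma}

\begin{proof}
Let $\CC^*$ act on $X_\beta$ so that its coordinate divisors have $(T\times\CC^*)$-equivariant classes $u_\rho-jz$, for $0\le j\le d_\rho$. The integral
\[
\int_{X_\beta}R(D)\prod_\rho\prod_{d_\rho<j<0}(u_\rho-jz)\prod_k\prod_{j=0}^{e_k}(v_k-jz)
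\]
is a polynomial in $z$ with constant term $\ell_\beta(R(D))$. We compute it by localization.

A fixed point consists of a fixed point $x\in X$ and an integer $0\le j_\rho\le d_\rho$ for each of the $r$ coordinates that are nonzero at $x$. There is a unique class $\beta'$ with these degrees $j_\rho$. Put $\beta''=\beta-\beta'$. Both classes lie in the Mori cone, since every nef class is a nonnegative combination of the $r$ divisors in question. At this fixed point $D_i$ restricts to $D_i|_x+(L_i\cdot\beta')z$, so the contribution is
\[
\frac{R\big(D+(L\cdot\beta')z\big)\,I_{\beta'}(z)\,I_{\beta''}(-z)\,e(N)}{e(T_X)}\bigg|_x.
\]
For any other decomposition $\beta=\beta'+\beta''$ this expression vanishes, because one of the $r$ degrees is negative and contributes a factor $u_\rho|_x=0$. Summing over $x$, $\beta'$ and $\beta''$ gives the lemma.
\end{proof}

\subsection{Comparison with stable maps}

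We recall what we need from equivariant Gromov--Witten theory \cite{Gi,CK,Ir}. Let $*_\tau$ be the twisted big quantum product. The operator $\mathsf M(\tau,z)=1+O(z^{-1})$ formed from the two-point descendant invariants satisfies
\begin{equation}\label{eq:M}
\begin{gathered}
z\partial_\gamma\mathsf M=\mathsf M\circ(\gamma\,*_\tau),\qquad
(D_i+z\partial_i)\mathsf M=\mathsf M\circ(D_i\,*_\tau),\\
\big(\mathsf M(\tau,z)\gamma,\mathsf M(\tau,-z)\gamma'\big)=(\gamma,\gamma').
\end{gathered}
\end{equation}
Here $\partial_\gamma$ differentiates in $\tau$ in the direction $\gamma$. The equivariant mirror theorem states that
\begin{equation}\label{eq:IM}
I(z)=\mathsf M(\tau(q),z)\,\Upsilon(q,z),
\end{equation}
where $\tau\in H_T^*(X)\otimes\Lambda$ has constant term $0$ and $\Upsilon\in H^*_T(X)[z]\otimes\Lambda$ has constant term $1$. We use it in two cases:
\begin{enumerate}[(a)]
\item $-K_X-c_1(N)$ is nef \cite[Theorem 0.2]{Gi}, \cite[\S1.5]{CK}. Then $\Upsilon$ is a scalar $F(q)$, and $I=F\cdot(1+\tau/z+O(z^{-2}))$.
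\item $N=0$ and $X$ is arbitrary \cite[Theorems 1.1 and 1.3]{Ir}.
\end{enumerate}
The coefficient of $q^\beta$ on the right of \eqref{eq:IM} is $\Upsilon_\beta+\tau_\beta/z$, plus terms involving only earlier coefficients. Since $I$ and $\mathsf M$ are defined over $H_G^*(X)$, it follows by induction that $\tau$ and $\Upsilon$ are too. Put
\[
\tilde D_i=D_i+\partial_i\tau,\qquad\Upsilon_0=\Upsilon|_{z=0}.
\]

\begin{theorem}\label{thm:compare}
In cases (a) and (b), for every nondegenerate $E$ and every $p\in S$,
\[
\langle p\rangle^\lin=\Res^{*_\tau}_{\tilde D}\,(p\,\Upsilon_0*_\tau\Upsilon_0,1).
\]
For every smooth projective toric variety, the quantum sheaf cohomology ring of \cite{DGKS}, taken over $\Lambda$, is $\big(B(X)\otimes\Lambda,*_\tau\big)/(\tilde D_1,\dots,\tilde D_r)$.
\end{theorem}

\begin{proof}
By \eqref{eq:M} and the chain rule, $\mathsf M(\tau(q),z)$ intertwines the operator $\tilde D_i*_\tau{}+z\partial_i$ with $D_i+z\partial_i$. The last identity of \eqref{eq:M} then gives
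\[
\big(R(D+z\partial)I(z),I(-z)\big)=\big(R(\tilde D*_\tau{}+z\partial)\Upsilon(z),\Upsilon(-z)\big).
\]
Setting $z=0$ and using Lemma~\ref{lem:double}, we get
\[
\sum_\beta q^\beta\ell_\beta(R(D))=\big(R(\tilde D*_\tau)(\Upsilon_0*_\tau\Upsilon_0),1\big).
\]
Apply $H_G^*\to S$ and multiply by $p$. The formula follows from Lemma~\ref{lem:res}~iii) and \eqref{eq:linres}.

Now let $N=0$. As in Theorem~\ref{thm:quantum}, the quotient by the $\tilde D_i$ is free over $\Lambda$ with reduction $H^*_{\sheaf E}(X)$, and its residue pairing is perfect. The $D_i$ generate $B(X)$ over $S$, so $S$ surjects onto $H^*_{\sheaf E}(X)$. Hence $S\otimes\Lambda$ surjects onto the quotient. Since $\Upsilon_0$ is invertible, the kernel consists exactly of the operators that are trivial for $\langle\ \rangle^\lin$.
\end{proof}

\subsection{The change of variables}

Suppose that $N=0$ and $-K_X$ is nef, or that $c_1(N)=-K_X$. Expanding $I$ gives
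\[
\tau=\sum_\rho g_\rho u_\rho+\sum_kg_kv_k,\qquad g_\rho,g_k\in\Lambda.
\]
A scalar term in $\tau$ would require a class with $\sum d_\rho-\sum e_k=1$ and all $d_\rho\ge0$, and in these two cases there is none. By symmetry $g_\rho=g_c$ depends only on the class $c$ of $\rho$. In $B(X)\otimes\Lambda$ we therefore have $\tau=\sum t_iD_i+w$, where
\[
\sum_it_i\sigma_i=\sum_\rho g_\rho\sigma_\rho+\sum_kg_k\sigma_k,\qquad
w=\sum_cg_c\tr A_c+\sum_kg_k\mu_k.
\]
Write $q^\beta=\prod q_i^{L_i\cdot\beta}$.

\begin{definition}
The \emph{$(0,2)$ mirror map} is given by
\begin{equation}\label{eq:map}
\hat q_i=q_ie^{t_i},\qquad\hat E=E-E_0\circ\nu,\qquad\text{where }\ \nu_i=\frac{\partial w}{\partial\log\hat q_i}\in W\otimes\Lambda.
\end{equation}
The derivative is taken with $E$ fixed, and $\nu$ is regarded as an endomorphism of $W^\vee$.
\end{definition}

In components, $\hat A_c=A_c-\nu_c\,\mathrm{Id}$ and $\hat\mu_k=\mu_k-\nu_k$, while the nonlinear terms are unchanged. The map is linear in $E$. It is the identity to leading order in $q$, so it is invertible.

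\begin{theorem}\label{thm:mirror}
Suppose that $N=0$ and $-K_X$ is nef, or that $c_1(N)=-K_X$. For every nondegenerate $E$ and every $p\in S$,
\[
\langle p\rangle^\lin(E,q)=\frac{F(q)^2}{\det(\partial\log\hat q/\partial\log q)}\;\langle p\rangle(\hat E,\hat q).
\]
In particular, the GLSM ring at $(E,q)$ and the stable map ring at $(\hat E,\hat q)$ are the same quotient of $S\otimes\Lambda$. If $N=0$ and $X$ is Fano, then $\langle p\rangle^\lin=\langle p\rangle$ with no change of variables.
\end{theorem}

\begin{proof}
By the string and divisor equations, $*_\tau$ is the small product with $q$ replaced by $\hat q$. Let $C_{ij}=\delta_{ij}+\partial_it_j$ be the Jacobian matrix. Then $\partial_iw=\sum_jC_{ij}\nu_j$, so
\[
\tilde D_i=\sum_jC_{ij}(D_j+\nu_j).
\]
Theorem~\ref{thm:compare} and Lemma~\ref{lem:res}~ii) give
\begin{equation}\label{eq:almost}
\langle p\rangle^\lin=\frac{F^2}{\det C}\,\Res^*_{D+\nu}(p,1),
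\end{equation}
with the product taken at $\hat q$.

It remains to interpret the shift by $\nu$. The subgroup $H$ acts trivially on $X$ and $N$. By Leray--Hirsch, $H_G^*(X)=H^*_{G/H}(X)\otimes_{H^*_{G/H}}H^*_G$, compatibly with the quantum product and the pairing. Since $E$ and $\hat E$ have the same image in $\Lie(G/H)$, they define the same algebra $B(X)\otimes\Lambda$, with the same pairing.

Only the classes $D_i$ differ. As $H$ is a central torus, there is a rational multiple $\chi_i$ of a character of $G$ that restricts to $\sigma_i$ on $H$. Then $D_i+\chi_i$ comes from $H^2_{G/H}(X)$. So the class $D_i$ belonging to $\hat E$ is
\[
D_i+\chi_i\circ(E-\hat E)=D_i+\nu_i.
\]
By Theorem~\ref{thm:quantum}~ii), the residue in \eqref{eq:almost} is therefore $\langle p\rangle(\hat E,\hat q)$.

Both rings are quotients of $S\otimes\Lambda$ by their trivial operators, so they coincide. Finally, if $N=0$ and $X$ is Fano, then $I=1+O(z^{-2})$.
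\end{proof}

\subsection{Examples}

Consider a Calabi--Yau hypersurface of bidegree $(3,3)$ in $\PP^2\times\PP^2$. Here $E$ consists of two $3\times3$ matrices $A_1,A_2$ with entries in $W$, and an element $\mu\in W$. Put $a_d=(3d_1+3d_2)!/(d_1!\,d_2!)^3$ and $\mathsf h_j=1+\frac12+\dots+\frac1j$. Then $F=\sum a_dq^d$, and
\[
w=\frac1F\sum_da_dq^d\big(\mathsf h_{3d_1+3d_2}\,\mu-\mathsf h_{d_1}\tr A_1-\mathsf h_{d_2}\tr A_2\big).
\]
To first order, $\hat A_i=A_i-q_i(11\mu-6\tr A_i)\,\mathrm{Id}+\cdots$. Thus the change of variables anticipated in \cite{MM} involves $q$ and $E$ in our construction, and does not involve $J$.

Next consider the Hirzebruch surface $F_2$, with coordinates of degrees $(1,0)$, $(1,0)$, $(-2,1)$, $(0,1)$. The linear part of $E$ consists of a $2\times2$ matrix $A$ and two linear forms $A_3,A_4$. The relations of \cite{DGKS} are
\[
\det A=q_1A_3^2,\qquad A_3A_4=q_2.
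\]
They define a free $\Lambda$-module of rank four, so there are no others. The mirror map is $q_1=\hat q_1/(1+\hat q_1)^2$ and $q_2=\hat q_2(1+\hat q_1)$, with $w=-A_3\log(1+\hat q_1)$. Hence
\[
\hat A=A+\frac{\hat q_1}{1+\hat q_1}A_3\,\mathrm{Id},\qquad\hat A_3=\frac{1-\hat q_1}{1+\hat q_1}A_3,\qquad\hat A_4=A_4.
\]
Substituting, we obtain the relations of the stable map ring:
\[
\det\hat A=\frac{\hat q_1}{1-\hat q_1}\,\hat A_3\,(\hat A_3+\tr\hat A),\qquad\hat A_3\hat A_4=\hat q_2(1-\hat q_1).
\]
The factor $\hat q_1/(1-\hat q_1)$ sums the multiple covers of the $(-2)$-curve.

This example also shows why the presentation is part of the data. Multiplying $\hat A$ on the left by an element of $SL_2$ preserves the bundle but changes $\tr\hat A$. The GLSM relations involve only determinants, so all of this dependence is carried by the mirror map.

Our construction relies on the vector fields $E(\sigma)$, and a general omalous bundle provides none. The construction of the NLSM for such a bundle on a Calabi--Yau threefold remains open.

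\end{document}
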